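\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Cstar}{\mathrm{C}^*}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Lin}{span}

\title{On square zero elements and Lie ideals in $\Cstar$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Short proofs are given of Robert's theorems on commutators, square zero
elements, values of polynomials, and similarity invariant subspaces in
$\Cstar$-algebras. The structure theory of Lie ideals in prime and semiprime
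rings is not used. It is replaced by a direct computation with one square
zero element and its adjoint.
\end{abstract}

\section*{Introduction}

The subject of this note is the main result of Robert's paper \cite{Rob},
by which we mean the four statements singled out in its introduction. We
prove all four in full. For a $\Cstar$-algebra $A$ they read as follows:
\begin{enumerate}[(i)]
\item
The commutators generate the same set as a $\Cstar$-algebra and as a closed
two-sided ideal. (Theorem \ref{generated}.)
\item
Commutators and square zero elements have the same closed linear span. They
have the same linear span when $A$ is unital and has no characters.
(Theorem \ref{spanN}.)
\item
Let $f$ be a nonconstant noncommutative polynomial. When $A$ is unital and
has no tracial states, the elements of $A$ are linear combinations of a
bounded number of values of $f$. If $f$ vanishes on scalars, no bound serves
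for all such $A$. (Theorem \ref{poly} and Example \ref{unbounded}.)
\item
Let $A$ be a unital $\Cstar$-algebra that is simple, or has no tracial
states, or is a von Neumann algebra. Then its Lie ideals are exactly the
subspaces invariant under conjugation by $1+x$ for all $x$ with $x^2=0$.
(Theorem \ref{similarity}.)
\end{enumerate}

The proofs in \cite{Rob} rest on two theorems of Herstein for semiprime
rings, one on Lie ideals of $A$ and one on Lie ideals of $[A,A]$
(see \cite{Her69, Her70}). They also use quasicentral approximate units,
the Pedersen ideal, the structure of $\Cstar$-algebras with a polynomial
identity, and a theorem of Bre\v{s}ar and Klep \cite{BK}. Other approaches
to parts of the result are known. The first half of (ii) is derived in
\cite{AEVBS} from a theorem on bilinear maps that preserve zero products,
and the second half is extended in \cite{GT} to zero-product balanced
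algebras. Gardella, Lee, and Thiel \cite{GLT} prove a ring theoretic
version of the simple case of (iv). They assume that commutators are sums
of square zero elements, and they rely on work of Lanski and Montgomery on
prime rings \cite{LM}.

We need none of these results. Following Herstein, we look for an ideal $J$
such that $[J,A]$ lies in a given subspace $U$. In \cite{Rob} and \cite{GLT}
this ideal is generated by iterated commutators of $U$, and the structure
theory serves to show that those commutators do not degenerate. We start
instead from square zero elements $w\in U$, and take the ideal generated by
the elements $w(w^*w)^7$. The $\Cstar$-identity rules out any degeneration.
The outcome, Theorem \ref{main}, applies at once to the span of the square
zero elements, to the span of the values of a polynomial, and to the
subspaces in (iv).

Beyond textbook $\Cstar$-algebra theory we use only two facts, both also
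used in \cite{Rob}: an Euler class computation, in Example \ref{unbounded},
and a theorem of Fack and de la Harpe, in the von Neumann algebra case of
(iv).

\section{From square zero elements to ideals}

We begin with notation. The letter $A$ stands for a $\Cstar$-algebra and
$\tilde A$ for its minimal unitization. Ideals are two-sided, and neither
ideals nor subspaces are assumed closed. For sets $E,F\subseteq A$, the
symbols $EF$ and $[E,F]$ denote the linear spans of the products and of the
commutators, and $\Id(E)$ is the closed ideal generated by $E$. Passing to
the quotient and using the $\Cstar$-identity, one sees that
\begin{equation}\label{powers}
\Id\big(b(b^*b)^n\big)=\Id(b)\qquad(b\in A,\ n\geq 0).
\end{equation}

Put $N_2=\{x\in A\mid x^2=0\}$ and $N=\Lin(N_2)$. Call a subspace
$U\subseteq A$ \emph{invariant} if $(1+x)U(1-x)\subseteq U$ for all
$x\in N_2$. Since $1-x=(1+x)^{-1}$, the subspace $N$ is invariant. For
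$x\in N_2$ and $u\in A$ we have
\begin{equation}\label{conj}
(1\pm x)u(1\mp x)=u\pm[x,u]-xux,\qquad [x,[x,u]]=-2xux.
\end{equation}
So $U$ is invariant if and only if $[N,U]\subseteq U$, and in that case
$xUx\subseteq U$ for all $x\in N_2$. In particular, every Lie ideal (a
subspace $U$ with $[U,A]\subseteq U$) is invariant.

As in Herstein's work \cite{Her69}, we attach to a subspace $U$ the set
\[
T(U)=\{t\in A\mid [t,A]\subseteq U\}.
\]
It is a subalgebra, because
\begin{equation}\label{cyclic}
[st,a]=[s,ta]+[t,as].
\end{equation}
It is invariant whenever $U$ is, because $[[x,t],a]=[x,[t,a]]-[t,[x,a]]$.

We shall work with the following square zero elements:
\[
X=\{x\in A\mid xh=x\text{ and }hx=0\text{ for some selfadjoint }h\in\tilde A\}.
\]
If $x\in X$, then $x^2=xhx=0$ and $x=[x,h]\in[x,A]$. Moreover, $xax\in X$
for all $a\in A$, and $x^*\in X$ (use $1-h$). If $h$ is selfadjoint and
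$\phi,\psi\in C(\R)$ have disjoint closed supports, then
$\phi(h)a\psi(h)\in X$ for all $a\in A$. To see this, use $\theta(h)$, where
the real function $\theta\in C(\R)$ is $0$ on the support of $\phi$ and $1$
on that of $\psi$.

The first lemma is a standard spectral argument, related to
\cite[Section 2]{AEVBS}.

\begin{lemma}\label{spectral}
Let $a,h\in A$, with $h$ selfadjoint. Then $[h,a]$ is in the closed span of
the elements $\phi(h)a\psi(h)$, where $\phi,\psi\in C(\R)$ have disjoint
supports.
\end{lemma}
\begin{proof}
Let $\rho\in A^*$ vanish on these elements, and extend it normally to
$A^{**}$. Fix $t\in\R$ and let $p=1_{(t,\infty)}(h)$. Choose continuous
$\phi_n,\psi_n\colon\R\to[0,1]$ supported in $[t+\frac2n,\infty)$ and
$(-\infty,t+\frac1n]$, and converging pointwise to $1_{(t,\infty)}$ and
$1_{(-\infty,t]}$, respectively. Taking strong limits, we find that $\rho$
vanishes on $pa(1-p)$ and on $(1-p)ap$, and so on their difference $[p,a]$.
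As $h$ is a norm limit of linear combinations of such projections,
$\rho([h,a])=0$. The Hahn--Banach theorem finishes the proof.
\end{proof}

The next one shortens the computation in \cite[Lemma 4.1]{Rob}.

\begin{lemma}\label{XA}
$[X,A]\subseteq N$; that is, $X\subseteq T(N)$.
\end{lemma}
\begin{proof}
Let $xh=x$ and $hx=0$, with $h$ selfadjoint. Put $e=\phi(h)$ and
$e'=\psi(h)$, where $\phi,\psi\in C(\R)$ have disjoint supports, $\phi=1$
near $1$, and $\psi=1$ near $0$. Then $x(1-e)=(1-e')x=e'e=0$. For $a\in A$,
\begin{equation}\label{three}
[a,x]=(1-e)ax-xa(1-e')+[eae',x].
\end{equation}
The elements $(1-e)ax$, $xa(1-e')$, and $eae'$ have square zero, and
$[N,N]\subseteq N$ because $N$ is invariant.
\end{proof}

An invariant subspace contains many elements of $X$:

\begin{lemma}\label{enough}
If $U$ is invariant, then $\Id(U\cap X)=\Id([U,A])$.
\end{lemma}
\begin{proof}
Each $w\in U\cap X$ lies in $[w,A]\subseteq[U,A]$. For the other inclusion,
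take $u\in U$ and a selfadjoint $h\in A$. Let $y=\phi(h)$ and $z=\psi(h)$,
where $\phi$ and $\psi$ have disjoint supports, and let $m=yuz$. By Lemma
\ref{spectral}, it is enough to show that $m\in\Id(U\cap X)$. The element
$x=zm^*y$ is in $X$, so $xux\in U\cap X$. Now
\[
yu\,(xux)\,uz=m(m^*m)^2,
\]
and \eqref{powers} applies.
\end{proof}

In an invariant subalgebra, each of these elements produces a left ideal:

\begin{lemma}\label{left}
If $T$ is an invariant subalgebra and $c\in T\cap X$, then
$Ac(c^*c)^2\subseteq T$.
\end{lemma}
\begin{proof}
By Lemma \ref{XA}, $[[a,c],t]\in T$ for all $a\in A$ and $t\in T$. Taking
$t=c$ gives $cAc\subseteq T$, by \eqref{conj}. Since $c^*\in N_2$, we also
have $d=c^*cc^*\in T$. Now take $t=dc$. As $c^2=0$,
\[
ac(c^*c)^2=acdc=[[a,c],dc]+c(ad)c+d(cac),
\]
and each term on the right belongs to $T$.
\end{proof}

We arrive at the central result. For Lie ideals it follows from
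\cite[Theorem 1.10]{Rob}, and Corollary \ref{full} is essentially
\cite[Theorem 4.5]{Rob}. The proof below does not depend on either.

\begin{theorem}\label{main}
Let $U$ be an invariant subspace of $A$. Then $[J,A]\subseteq U$ for some
ideal $J$ of $A$ whose closure is $\Id([U,A])$.
\end{theorem}
\begin{proof}
Let $w\in U\cap X$ and $v=[w^*,w]$. Then $v\in U$, by invariance. Both $w$
and $v$ belong to the algebra $T(N)$, by Lemma \ref{XA}. Hence, for all
$a\in A$,
\[
[[w,v],a]=[w,[v,a]]-[v,[w,a]]\in[U,N]\subseteq U.
\]
This says that $c=ww^*w=\frac12[w,v]$ lies in $T(U)\cap X$. By Lemma
\ref{left}, $Az\subseteq T(U)$, where $z=c(c^*c)^2=w(w^*w)^7$. By
\eqref{cyclic},
\begin{equation}\label{twosided}
[azb,a']=[az,ba']+[b,a'az]\in U\qquad(a,b,a'\in A).
\end{equation}
Let $J$ be the sum of the ideals $AzA$ as $w$ runs through $U\cap X$. Then
$[J,A]\subseteq U$. By \eqref{powers} and Lemma \ref{enough},
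$\overline J=\Id(U\cap X)=\Id([U,A])$.
\end{proof}

A unital $\Cstar$-algebra has no proper dense ideals. Thus:

\begin{corollary}\label{full}
If $A$ is unital, $U$ is invariant, and $\Id([U,A])=A$, then
$[A,A]\subseteq U$.
\end{corollary}

\section{Commutators and the span of $N_2$}

Since $X\subseteq[A,A]$, Lemma \ref{spectral} shows that
\begin{equation}\label{spanX}
\overline{\Lin(X)}=\overline{[A,A]}.
\end{equation}
This and one identity, a variant of the one in
\cite[Proposition 3.3]{Rob}, give statement (i) in the sharper form of
\cite[Theorem 1.3]{Rob}.

\begin{theorem}\label{generated}
$\Id([A,A])=\overline{[A,A]+[A,A]^2}=\Cstar([A,A])$.
\end{theorem}
\begin{proof}
For $x\in X$ and $a,b\in A$,
\[
a(xx^*x)b=[axx^*,xb]+(xbax)x^*\in[A,A]+[A,A]^2,
\]
because $xbax$ and $x^*$ are in $X$. By \eqref{powers} and \eqref{spanX},
the elements on the left span a dense subspace of $\Id([A,A])$. The
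inclusions $\overline{[A,A]+[A,A]^2}\subseteq\Cstar([A,A])\subseteq\Id([A,A])$
are clear.
\end{proof}

To get uniform bounds, here and in the next section, we use the familiar
device of passing to the algebra $\ell^\infty(S,A)$ of bounded functions
from a set $S$ to $A$. If $A$ is unital and has no characters, or no tracial
states, then the same holds for $\ell^\infty(S,A)$, as one sees by
restricting to the constant functions.

\begin{theorem}\label{spanN}
We have $\overline N=\overline{[A,A]}$. If $A$ is unital and has no
characters, then $N=[A,A]$, and there is a $K$ such that each commutator in
$A$ is a sum of $K$ elements of $N_2$.
\end{theorem}
\begin{proof}
Let $x\in N_2$ have polar decomposition $x=v|x|$ in $A^{**}$. Then
$v|x|^{1/2}\in A$ and $|x|^{1/2}v=0$, so $x=[v|x|^{1/2},|x|^{1/2}]$. Thus
$X\subseteq N\subseteq[A,A]$, and the first claim follows from
\eqref{spanX}.

Suppose that $A$ is unital without characters. Then the commutative quotient
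$A/\Id([A,A])$ is zero, so
$\Id([N,A])=\Id(X)=\Id([A,A])=A$ by Lemma \ref{enough} and \eqref{spanX}.
Corollary \ref{full} gives $[A,A]\subseteq N$.

Finally, apply this to $\ell^\infty(S,A)$, where $S$ is the set of pairs of
contractions in $A$. The commutator of the two coordinate functions is a sum
of $K$ square zero elements, for some $K$. Evaluate at the points of $S$ and
rescale.
\end{proof}

\begin{remark}
Although it is not part of (ii), the nonunital assertion of
\cite[Theorem 4.2]{Rob} follows from the same lemmas. Let $A$ have no
characters, let $P$ be its Pedersen ideal (the smallest dense ideal), and let
\[
V=\Lin\{(1+y)x(1-y)\mid x\in X,\ y\in N_2\}.
\]
The assertion is that $V=[P,P]$. (Here $X$ is the set $N_2^c$ of
\cite{Rob}, with local units allowed in $\tilde A$ as in the proof of
\cite[Lemma 4.1]{Rob}.)

The three square zero elements in \eqref{three} belong to $X$. Hence
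$X\subseteq T(V)$, by \eqref{conj}, and the algebra $R$ generated by $X$ is a
Lie ideal. Lemma \ref{left} gives $Ax(x^*x)^2\subseteq R\subseteq T(V)$ for
$x\in X$. As in \eqref{twosided}, $T(V)$ then contains a dense ideal of
$\Id(X)=A$, so $[P,A]\subseteq V$. Conversely, let $xh=x$ and $hx=0$. Choose
$\phi\geq0$ with $\phi(0)\neq\phi(1)$ that vanishes near the scalar part of
$h$ if $A$ is nonunital. Then $\phi(h)\in P$ and
$[x,\phi(h)]=(\phi(1)-\phi(0))x$, so $x\in P$ and $x\in[P,P]$. Since $[P,P]$
is invariant, it contains $V$.
\end{remark}

\section{Finite sums of values of polynomials}

Polynomials are taken over $\C$, in noncommuting variables. We need a
theorem of Pop \cite{Pop}. For completeness we include a proof, which uses
his idea of inverting $\mathrm{id}-\Phi$ for a suitable strict contraction
$\Phi$.

\begin{lemma}\label{pop}
If $A$ is unital and has no tracial states, then $A=[A,A]$.
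\end{lemma}
\begin{proof}
The finite sums $\sum_i[a_i^*,a_i]$ form a real subspace of the selfadjoint
part of $A$. If it missed the open cone of positive invertible elements, a
separating functional would yield a tracial state. So we can find
$a_1,\dots,a_n$ with $s=\sum_ia_i^*a_i\geq1+\sum_ia_ia_i^*$. The completely
positive map
\[
\Phi(b)=s^{-1/2}\Big(\sum_i a_iba_i^*\Big)s^{-1/2}
\]
has norm $\|\Phi(1)\|\leq\|1-s^{-1}\|<1$. Hence every element of $A$ has the
form
\[
s^{1/2}(b-\Phi(b))s^{1/2}=s^{1/2}bs^{1/2}-\sum_ia_iba_i^*.
\]
Modulo $[A,A]$, this equals $sb-sb=0$.
\end{proof}

\begin{theorem}\label{poly}
Let $A$ be unital with no tracial states, and let $f(x_1,\dots,x_n)$ be a
nonconstant polynomial. There is a $K$ such that every element of $A$ is a
linear combination of $K$ values of $f$ on $A$.
\end{theorem}
\begin{proof}
The span $U$ of the values of $f$ is invariant, since conjugations are
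automorphisms. We claim that $\Id([U,A])=A$. If not, some irreducible
representation $\pi$ vanishes on $[U,A]$, and so $\pi(U)$ consists of
scalars. As $A$ has no tracial states, $\pi$ is infinite dimensional. Write
$f=\sum_\omega\lambda_\omega\omega$, where $\omega$ runs over the words in
$x_1,\dots,x_n$ of length at most $\deg f$, and choose orthonormal vectors
$\xi_\omega$ indexed by these words. Kadison's transitivity theorem provides
$a_1,\dots,a_n\in A$ with $\pi(a_i)\xi_\omega=\xi_{x_i\omega}$ for all
$\omega$ of length less than $\deg f$. Then
\[
\pi(f(a_1,\dots,a_n))\xi_\emptyset=\sum_\omega\lambda_\omega\xi_\omega
\notin\C\xi_\emptyset,
\]
a contradiction. By Corollary \ref{full} and Lemma \ref{pop}, $U=A$.

Apply this to $\ell^\infty(S,A)$, where $S$ is the unit ball of $A$. The
inclusion map $S\to A$ is a linear combination of $K$ values of $f$, for some
$K$. Evaluate at the points of $S$ and rescale.
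\end{proof}

We turn to the second half of (iii). The obstruction is the Euler class, as
in \cite[Example 3.11]{Rob}. That example quotes results of Dixmier and
Douady and of R{\o}rdam on infinite sums of line bundles. In the version
below, explicit generators make the absence of traces a one-line
computation.

\begin{example}\label{unbounded}
Let $f(x_1,\dots,x_n)$ vanish on $\C^n$ and let $K\geq1$. We find a unital
$A$ with no tracial states whose unit is not a linear combination of $K$
values of $f$.

Put $m=Kn$. Let $Y$ be the compact space of sequences $y=(y_1,y_2,\dots)$ of
unit vectors $y_i=(y_{i,0},\dots,y_{i,m})\in\C^{m+1}$, with the product
topology, and set $y_0=(1,0,\dots,0)$. On the Hilbert space $H$ with
orthonormal basis $\delta_0,\delta_1,\dots$, define
\[
d_\alpha(y)\delta_i=y_{i,\alpha}\delta_i\quad(0\leq\alpha\leq m),
\qquad s_j\delta_i=\delta_{2i+j}\quad(j=0,1).
\]
Let $A\subseteq\ell^\infty(Y,B(H))$ be the $\Cstar$-algebra generated by the
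elements $b_{j\alpha\beta}=d_\alpha s_jd_\beta^*$. The $d_\alpha$ and the
$s_js_j^*$ are diagonal, and $\sum_\alpha d_\alpha^*d_\alpha=1$. Therefore
\[
\sum_{\alpha,\beta}b_{j\alpha\beta}^*b_{j\alpha\beta}=1,\qquad
\sum_{\alpha,\beta}b_{j\alpha\beta}b_{j\alpha\beta}^*=s_js_j^*
\qquad(j=0,1).
\]
Since $s_0s_0^*+s_1s_1^*=1$, the algebra $A$ is unital and has no tracial
states.

For a sequence $\lambda=(\lambda_1,\lambda_2,\dots)$ of scalars of modulus
one, write $\lambda y=(\lambda_iy_i)_i$ and
$u_\lambda=\mathrm{diag}(1,\lambda_1,\lambda_2,\dots)$. Every $a\in A$ is
$*$-strongly continuous on $Y$ and satisfies
$a(\lambda y)=u_\lambda a(y)u_\lambda^*$, because this holds for the
generators. Given $a_1,\dots,a_m\in A$, the maps
\[
F_i(y)=\big(\langle a_k(y)\delta_0,\delta_i\rangle\big)_{k=1}^m\in\C^m
\qquad(i\geq1)
\]
are thus continuous and satisfy $F_i(\lambda y)=\lambda_iF_i(y)$. Fix $r$
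and freeze the coordinates $y_i$ with $i>r$. Then $(F_1,\dots,F_r)$ is a
section of $\bigoplus_{i=1}^rL_i^{\oplus m}$ over $(\C P^m)^r$, where $L_i$
is the hyperplane bundle of the $i$th factor. The Euler class of this bundle
is $t_1^m\cdots t_r^m$, which is nonzero in the cohomology ring
$\mathbb Z[t_1,\dots,t_r]/(t_1^{m+1},\dots,t_r^{m+1})$. So the section has a
zero. By compactness, all the $F_i$ vanish at a common point $y\in Y$.

In other words, $\delta_0$ is a common eigenvector of
$a_1(y),\dots,a_m(y)$. Since $f$ vanishes on scalars, each value of $f$ with
arguments among these operators annihilates $\delta_0$. Any $K$ values of
$f$ on $A$ involve at most $m$ arguments, so no linear combination of them
equals $1$.
\end{example}

\section{Similarity invariance}

The von Neumann algebra case of (iv) requires the theorem of Fack and de la
Harpe \cite[Th\'eor\`eme 3.2]{FH}: in a finite von Neumann algebra, an
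element whose center-valued trace is zero is a finite sum of commutators.

\begin{theorem}\label{similarity}
Suppose that $A$ is unital and is simple, or has no tracial states, or is a
von Neumann algebra. Then a subspace $U\subseteq A$ is invariant if and only
if it is a Lie ideal.
\end{theorem}
\begin{proof}
Lie ideals are invariant by \eqref{conj}. Let $U$ be invariant.

If $A$ is simple, then $\Id([U,A])$ is $0$ or $A$. In the first case
$[U,A]=0$, and in the second $[A,A]\subseteq U$ by Corollary \ref{full}.

In the other two cases we show that $A=Z+N$, where $Z$ is the center. This
suffices, as $[U,N]\subseteq U$. If $A$ has no tracial states, then
$A=[A,A]=N$ by Lemma \ref{pop} and Theorem \ref{spanN}. If $A$ is a von
Neumann algebra, then $A=Z+[A,A]$, by Lemma \ref{pop} for the properly
infinite summand and by the theorem of Fack and de la Harpe for the finite
one. Write $A=A_0\oplus A_1$, where $A_0$ is the largest commutative
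summand. By the type decomposition and the halving lemma, there is a unital
homomorphism $M_2(\C)\oplus M_3(\C)\to A_1$, so $A_1$ has no characters.
Theorem \ref{spanN} gives $[A,A]=[A_1,A_1]\subseteq N$.
\end{proof}

For closed subspaces no hypothesis on $A$ is needed. Since
$N\subseteq[A,A]$, the following corollary recovers both
\cite[Theorem 2.6]{Rob} and the result on closed Lie ideals of $[A,A]$ in
\cite[Theorem 1.15]{Rob}.

\begin{corollary}
Every closed invariant subspace $U$ of a $\Cstar$-algebra $A$ is a Lie
ideal.
\end{corollary}
\begin{proof}
Let $I=\Id([U,A])$. Since $U$ is closed, $[I,A]\subseteq U$ by Theorem
\ref{main}. Let $u\in U$, and let $m=\phi(h)u\psi(h)$ be as in Lemma
\ref{spectral}. Then $m\in I$, because $u$ is central modulo $I$. As
$m\in X$, we get $m\in[m,A]\subseteq U$. By Lemma \ref{spectral},
$[h,u]\in U$ for every selfadjoint $h\in A$.
\end{proof}

\end{document}
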